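\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{aside}[theorem]{Aside}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\id}{id}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Qal}{Q^{\mathrm{al}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\num}{\mathrm{num}}

\begin{document}

\title{On Numerical and Homological Equivalence\\ over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
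Milne (2019), extending a theorem of Clozel, showed that if the square of a
motive over a finite field satisfies the full Tate conjecture, then, for
infinitely many $l$, numerical and $l$-homological equivalence agree on the
tensor category that the motive generates. We deduce this from one observation:
each Frobenius eigencoordinate of a cycle class, multiplied by its conjugate,
is a linear combination of intersection numbers of the cycle. We also give a
direct proof of Milne's criterion for the Tate conjecture for tensor powers.
\end{abstract}

\tableofcontents

\bigskip
Let $X$ be a Chow motive over $\Fq$. It defines a motive $X_l$ for $l$-adic
homological equivalence and a numerical motive $X_\num$. Write
$\langle X\rangle^\otimes$ for the full subcategory obtained from $X$ and the
Tate object by taking tensor products, duals, direct sums, and direct summands.
Our purpose is to give a short proof of the following theorem of Milne. A
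reference such as ``M~0.2'' is to Milne 2019, version~1.

\begin{theorem}[M 0.2]\label{main}
Suppose that $X$ has weight $m$ and that the full Tate conjecture holds for
$X^{\otimes2}(m)$. The centre of $\End(X_\num)$ determines a set $P(X)$ of prime
numbers, of positive density, such that
\[
\langle X_l\rangle^\otimes\longrightarrow\langle X_\num\rangle^\otimes
\]
is an equivalence of categories for every $l\in P(X)$.
\end{theorem}

Here is the argument. Let $x$ be the class of a numerically trivial cycle on a
tensor power of $X$, and let $f=f_1\otimes\cdots\otimes f_n$, where the $f_i$ are
linear forms that are eigenvectors of Frobenius. For $l\in P(X)$, some
$\sigma\in\Gal(\QQ_l^{\mathrm{al}}/\QQ_l)$ acts on the eigenvalues as complex
conjugation. Each $f_i\otimes\sigma f_i$ is then a Tate class, and is algebraic by
hypothesis. So $f\otimes\sigma f$ is algebraic, and it vanishes on $x\otimes x$:
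\[
f(x)\cdot\sigma(f(x))=0.
\]
Thus $f(x)=0$ for all such $f$, and $x=0$.

The factors need not be equal, so the argument treats several motives at once,
with no hypothesis on their mixed products (Theorem~\ref{core} and
Corollary~\ref{cat}). It applies, for example, to all products of abelian
varieties and $K3$ surfaces.

Milne's other theorem concerns the Tate conjecture. We do not need it for
Theorem~\ref{main}, but it too can be proved in a few paragraphs. Let
$V=\omega(X)$ be the cohomology of a motive $X$ of weight $m$, and let $\pi$ be
the semisimple part of Frobenius on $V$. The algebra $\QQ[\pi]$ has an involution
with $\pi'=q^m/\pi$, and the equation $aa'=1$ defines an algebraic group $S$ over
$\QQ$ acting on $V$.

\begin{theorem}[cf.\ M 0.1, M 3.7]\label{tate}
With this notation, the following hold.
\begin{enumerate}
\item The space $(V^{\otimes n})^S$ is spanned by products of elements of
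$(V^{\otimes2})^S$, with the $n$ factors permuted arbitrarily.
\item Assume that $(V^{\otimes2})^S$ consists of algebraic classes, and that
$\pi/q^{m/2}$ generates $S$. Then the Tate conjecture holds for $X^{\otimes n}(j)$
for all $n\geq0$ and $j\in\mathbb Z$.
\item Assume in addition that some morphism $X(m)\to X^\vee$ is bijective on
cohomology. Then the Tate conjecture holds throughout $\langle X\rangle^\otimes$,
and its objects of weight $0$ satisfy the full Tate conjecture.
\end{enumerate}
\end{theorem}

When Frobenius is semisimple, the first assumption in (b) is the Tate conjecture
for $X^{\otimes2}(m)$.

\begin{aside}
The choice of primes, and the use of conjugation as a substitute for the Hodge
positivity in Lieberman 1968, are due to Clozel (1999). His proof for abelian
varieties uses complex multiplication and the algebraicity of the operator
$\Lambda$; see also Deligne 2009. The hypothesis on the square is Milne's. His
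proof constructs $S$ from the theorems of Jannsen and Wedderburn, computes its
invariants, shows that each of its weight spaces is either algebraic or contains
no nonzero algebraic class, and ends with the hard Lefschetz theorem. The nearest
precedent for our argument is in Ancona 2017, proof of Theorem 4.1. There a motive
of abelian type is cut into pieces of rank two by complex multiplication, and
conjugation is used to show that a line in such a piece is not isotropic.

The simplification here comes from conjugating linear forms on the separate
factors. We then need no decomposition of the motive or of the cycle, no
algebraic group or invariant theory, and no Lefschetz operator. Our proof of
Theorem~\ref{tate}(a),(b), by contrast, is only a shortened form of the weight
computation in Milne 1999 and 2019.

The Tate conjecture for abelian varieties over finite fields has recently been
deduced from a preprint of OpenAI (2026); see Milne 2026. This gives every $l$ for
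motives of abelian type. It lies much deeper, and it does not contain
Theorem~\ref{main}, in which $X$ is not assumed to be of abelian type.
\end{aside}

\begin{aside}\label{scope}
We prove M~0.2, M~0.1(a), and M~3.7 in full. The statements M~0.1(b) and M~4.3
assume the existence of cycles on $X^{\otimes2}(m)$ only, but their conclusions
require cycles on its dual. We prove these two statements only with the extra
hypothesis in Theorem~\ref{tate}(c). That hypothesis holds for motives of abelian
type and for $K3$ surfaces, and it is forced by either conclusion
(Remark~\ref{dual}). Without it, the statements imply open cases of the standard
conjecture of Lefschetz type (Proposition~\ref{lef}).
\end{aside}

\subsection*{Notation and conventions}

Varieties are smooth and projective over $\Fq$, which has characteristic $p$, and
motives have coefficients in $\QQ$. For a prime $l$, the realization $\omega$ is
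given by \'etale cohomology if $l\neq p$ and by crystalline cohomology if $l=p$.
Its coefficient field is $Q$, with algebraic closure $\Qal$. A motive has weight
$m$ if its cohomology lies in degree $m$. We fix a basis of $\omega(\one(1))$, so
that $\omega(X(j))$ is $\omega(X)$ with Frobenius divided by $q^j$. Once $l$ is
fixed, our arguments apply equally to $l$-homological motives.

\section{The Tate conjecture for motives}

We use the formalism of Scholl 1994. Put $\gamma(Y)=\Hom(\one,Y)$. An element $z$
of $\gamma(Y)$ is numerically trivial if $w\circ z=0$ for all $w\colon Y\to\one$.
The identification $\Hom(A,B)=\gamma(A^\vee\otimes B)$ respects both numerical and
homological equivalence. A class in $\omega(Y)$ is \emph{algebraic} if it is in
the $Q$-span of the image of $\gamma(Y)$.

Let $X$ have weight $m$. By the Lefschetz trace formula, the trace on $\omega(X)$
of an endomorphism of $X$ is, up to sign, an intersection number. It is therefore
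rational and independent of $l$, and it is zero if the endomorphism is numerically
trivial. In particular, the characteristic polynomial $\chi_X$ of the Frobenius
endomorphism $\pi_X$ lies in $\QQ[t]$ and is independent of $l$. Its complex roots
satisfy
\begin{equation}\label{weil}
\alpha\bar\alpha=q^m
\end{equation}
(Deligne 1974; Katz and Messing 1974). Frobenius commutes with all morphisms of
motives.

We always write $\pi$ for the semisimple part of Frobenius on cohomology. Its
formation commutes with tensor products and duals, and $\omega(Y)^\pi$ is the
generalized eigenspace of $\pi_Y$ for the eigenvalue $1$. Consider the statement
\[
T^+(Y):\quad\text{every element of $\omega(Y)^\pi$ is algebraic.}
\]
It implies the \emph{Tate conjecture} for $Y$, which says that the classes fixed
by $\pi_Y$ are algebraic, and the two are the same when $\pi_Y$ acts semisimply.
For $Y$ of weight $0$, the \emph{full Tate conjecture} says that
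$\dim_\QQ\gamma(Y_\num)$ equals the multiplicity of $1$ as a root of $\chi_Y$,
that is, the order of the pole of $Z(Y,t)$ at $t=1$. It does not involve $l$. The
next lemma is standard (cf.\ Tate 1994, \S2).

\begin{lemma}\label{full}
Let $Y$ have weight $0$, and let $l$ be any prime. The full Tate conjecture for
$Y$ is equivalent to $T^+(Y)$ together with $T^+(Y^\vee)$.
\end{lemma}

\begin{proof}
The spaces $\omega(Y)^\pi$ and $\omega(Y^\vee)^\pi$ are dual, and their dimension
$r$ is the multiplicity of the root $1$. The dimension of $\gamma(Y_\num)$ is the
rank of the matrix of intersection numbers. This rank is the same over $Q$ as over
$\QQ$, so it is the rank of the pairing between the two subspaces of algebraic
classes. It equals $r$ exactly when both subspaces have dimension $r$.
\end{proof}

\section{Weil numbers and primes}

Let $X$ have weight $m$, and let $Z$ be the centre of the finite-dimensional
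$\QQ$-algebra $\End(X_\num)$. The images of the homomorphisms $Z\to\CC$ generate a
finite Galois extension $F(X)$ of $\QQ$.

For a finite Galois extension $F\subset\CC$ of $\QQ$, let $P(F)$ be the set of
primes $l\neq p$ such that complex conjugation lies in the decomposition group of
some prime of $F$ above $l$. By the Chebotarev density theorem, its density is at
least $1/[F:\QQ]$. We put $P(X)=P(F(X))$, which depends only on $Z$.

\begin{lemma}\label{primes}
For each $l\in P(F)$, there is a $\sigma\in\Gal(\Qal/Q)$ with the following
property: if $X$ has weight $m$ and $F(X)\subset F$, then
$\alpha\cdot\sigma\alpha=q^m$ for every eigenvalue $\alpha\in\Qal$ of $\pi$ on
$\omega(X)$.
\end{lemma}

\begin{proof}
By the definition of $P(F)$, we can embed $F$ in $\Qal$ so that some $\sigma$
induces complex conjugation on it. In view of (\ref{weil}), it suffices to show
that $\chi_X$ splits in $F(X)$.

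Let $g$ be the minimal polynomial of the element $\pi_X$ of $Z$. Its roots are the
images of $\pi_X$ under the homomorphisms $Z\to\CC$, so it splits in $F(X)$. All
positive powers of $g(\pi_X)$ are numerically trivial, and so have trace zero on
$\omega(X)$. Hence $g(\pi_X)$ is nilpotent on $\omega(X)$, and every root of
$\chi_X$ is a root of $g$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix a prime $l$, possibly $p$, and an element $\sigma$ of $\Gal(\Qal/Q)$.

\begin{theorem}\label{core}
Let $X_1,\dots,X_n$ be motives of weights $m_1,\dots,m_n$. Assume that, for each
$i$,
\begin{enumerate}
\item $\alpha\cdot\sigma\alpha=q^{m_i}$ for every eigenvalue $\alpha$ of $\pi$ on
$\omega(X_i)$, and
\item $T^+$ holds for the dual of $X_i^{\otimes2}(m_i)$.
\end{enumerate}
Then every numerically trivial morphism
$z\colon\one\to X_1\otimes\cdots\otimes X_n$ is homologically trivial.
\end{theorem}

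\begin{proof}
Let $Y=X_1\otimes\cdots\otimes X_n$, and let $x\in\omega(Y)$ be the class of $z$.
We may suppose that $\sum m_i=0$, since otherwise $x=0$.

For each $i$, take a nonzero $Q$-linear map $f_i\colon\omega(X_i)\to\Qal$ with
$f_i\circ\pi=\alpha_if_i$ for some $\alpha_i\in\Qal$, and put
$f=f_1\otimes\cdots\otimes f_n$. As $\pi$ is semisimple, these products span
$\Hom_Q(\omega(Y),\Qal)$. It is therefore enough to show that $f(x)=0$.

The map $b_i(v,w)=f_i(v)\cdot\sigma(f_i(w))$ is $Q$-bilinear, and (a) gives
\[
b_i(\pi v,\pi w)=q^{m_i}\,b_i(v,w).
\]
So, by (b), it is a $\Qal$-linear combination of the realizations of morphisms
$X_i\otimes X_i\to\one(-m_i)$. On multiplying the $b_i$ and reordering the factors,
we obtain constants $c_k\in\Qal$ and morphisms $u_k\colon Y\otimes Y\to\one$ such
that
\[
f(v)\cdot\sigma(f(w))=\sum\nolimits_kc_k\,\omega(u_k)(v\otimes w)
\qquad\text{for all }v,w\in\omega(Y).
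\]
Set $v=w=x$. The number $\omega(u_k)(x\otimes x)$ is the composite of $z$ with the
morphism $u_k\circ(z\otimes\id_Y)\colon Y\to\one$, and so it is zero. Thus
$f(x)\cdot\sigma(f(x))=0$, whence $f(x)=0$.
\end{proof}

\begin{corollary}\label{cat}
Let $X_1,\dots,X_r$ satisfy \ref{core}(a), and assume the full Tate conjecture for
each $X_i^{\otimes2}(m_i)$. Then
\[
\langle X_{1,l},\dots,X_{r,l}\rangle^\otimes\longrightarrow
\langle X_{1,\num},\dots,X_{r,\num}\rangle^\otimes
\]
is an equivalence of categories.
\end{corollary}

\begin{proof}
The motives $X_i$, $X_i^\vee$, and $\one(\pm1)$ all satisfy the hypotheses of the
theorem: (a) passes to duals on inverting the eigenvalues, and (b) follows from
Lemma~\ref{full}. Every object $Y$ on the left is a direct summand of a direct sum
of tensor products of these motives, so $\gamma(Y)\to\gamma(Y_\num)$ is injective.
It is surjective by definition. Taking $Y=A^\vee\otimes B$, we see that the functor
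is fully faithful. In particular idempotents lift, and so it is essentially
surjective.
\end{proof}

Theorem~\ref{main} is the case $r=1$ of the corollary, with $\sigma$ supplied by
Lemma~\ref{primes} for $F=F(X)$.\qed

\begin{remark}
For $Y$ as in the last proof, the map $Q\otimes\gamma(Y)\to\omega(Y)$ is injective
(cf.\ M~4.5). Indeed, a basis $(z_i)$ of $\gamma(Y)=\gamma(Y_\num)$ admits
morphisms $w_j\colon Y\to\one$ with $w_j\circ z_i=\delta_{ij}$.
\end{remark}

\section{Proof of Theorem \ref{tate}}

Let $\Sigma\subset\Qal$ be the set of eigenvalues of $\pi$ on $V=\omega(X)$, and let
$V_\alpha\subset\Qal\otimes V$ be the eigenspace of $\alpha$. Put
$\alpha'=q^m/\alpha$. Because $\chi_X$ has rational coefficients, (\ref{weil}) shows
that $\alpha$ and $\alpha'$ have the same multiplicity. We have
$\Qal\otimes\QQ[\pi]=\prod_{\alpha\in\Sigma}\Qal$, and so
\[
S(\Qal)=\{(s_\alpha)_{\alpha\in\Sigma}\mid s_\alpha s_{\alpha'}=1
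\text{ for all }\alpha\},
\]
with $(s_\alpha)$ acting on $V_\alpha$ as $s_\alpha$.

\begin{proof}[Proof of (a)]
We may extend scalars to $\Qal$. The invariants in degree $n$ are then the sum of
the spaces $V_{\alpha_1}\otimes\cdots\otimes V_{\alpha_n}$ on which $S$ acts
trivially. Consider such a space, and let $\alpha\in\Sigma$. If
$\alpha\neq\alpha'$, apply the element with $s_\alpha=2$, $s_{\alpha'}=1/2$, and all
other entries $1$: it shows that $\alpha$ and $\alpha'$ occur equally often among
the $\alpha_i$. If $\alpha=\alpha'$, the element with $s_\alpha=-1$ and all other
entries $1$ shows that $\alpha$ occurs an even number of times. So the factors can
be grouped into pairs $V_\alpha\otimes V_{\alpha'}$, each of which is fixed by $S$.
\end{proof}

The case $n=2$ shows that $(V^{\otimes2})^S=\omega(X^{\otimes2}(m))^\pi$. The first
assumption in (b) is therefore $T^+(X^{\otimes2}(m))$.

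\begin{proof}[Proof of (b)]
We prove $T^+(X^{\otimes n}(j))$, which is vacuous unless $mn=2j$. To say that
$s=\pi/q^{m/2}$ generates $S$ is to say that no proper algebraic subgroup defined
over $\QQ$ contains it. The Galois conjugates of $s$ then generate a Zariski dense
subgroup. The only possible conjugate other than $s$ is $-s$, and this occurs only
if $m$ is odd, in which case $n$ is even. Thus every conjugate acts on
$V^{\otimes n}$ as $\pi^{\otimes n}/q^j$, and
\[
\omega(X^{\otimes n}(j))^\pi=(V^{\otimes n})^S.
\]
Products and permutations of algebraic classes are algebraic, so (a) completes the
proof.
\end{proof}

\begin{lemma}\label{iso}
If $T^+(X^{\otimes2}(m))$ holds, then some morphism $u\colon X^\vee\to X(m)$ is
bijective on cohomology.
\end{lemma}

\begin{proof}
The eigenvalues of $\pi$ on the two sides are the $1/\alpha$ and the $1/\alpha'$, so
there is an isomorphism $\omega(X^\vee)\to\omega(X(m))$ commuting with $\pi$. By
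hypothesis it has the form $\sum c_k\,\omega(u_k)$ with $c_k\in Q$. The polynomial
$\det(\sum t_k\,\omega(u_k))$ is then nonzero, and so it is nonzero at some rational
point $(t_k)$. Take $u=\sum t_ku_k$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $u$ be as in the lemma, and let $v\colon X(m)\to X^\vee$ be bijective on
cohomology. The characteristic polynomials of $uv$ and $vu$ have rational
coefficients and nonzero constant terms. By the Cayley--Hamilton theorem, $uv$ and
$vu$ are invertible modulo homological equivalence, and so $X_l^\vee\simeq X_l(m)$.
Every object of $\langle X_l\rangle^\otimes$ is therefore a direct summand of a
direct sum of motives $X_l^{\otimes n}(j)$ with $n\geq0$, and so satisfies $T^+$.
The last assertion follows from Lemma~\ref{full}.
\end{proof}

\begin{remark}\label{dual}
Assume $T^+(X^{\otimes2}(m))$. The following are then equivalent: the extra
hypothesis in \ref{tate}(c); the statement $T^+$ for the dual of $X^{\otimes2}(m)$;
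and the full Tate conjecture for $X^{\otimes2}(m)$. Indeed, $v\otimes v$ carries
$T^+$ to the dual, Lemma~\ref{iso} for $X^\vee$ gives the converse, and
Lemma~\ref{full} does the rest.

These conditions hold for $X=h^m(W)$ with $m\leq\dim W$, by the hard Lefschetz
theorem. They hold for $X$ of abelian type, because a morphism of such motives over
$\Fq$ that is bijective on cohomology is invertible (Ancona 2017, Corollary 4.2).

The conclusion of M~0.1(b), where Frobenius is semisimple, includes the second
condition. The hypotheses of M~4.3 give \ref{core}(a) and $T^+(X^{\otimes2}(m))$,
and its conclusion is that numerical and homological equivalence agree on the
twisted tensor powers of both $X^\vee$ and $X$. Theorem~\ref{core} proves this for
$X^\vee$ with no further hypothesis, and for $X$ under the conditions above.
Conversely, the conclusion for $Y=X^{\otimes2}(m)$ gives
$\dim_\QQ\gamma(Y_\num)=\dim_\QQ\gamma(Y_l)\geq\dim_Q\omega(Y)^\pi$, and hence the
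third condition.
\end{remark}

\section{Examples}

\subsection*{Abelian varieties and $K3$ surfaces}

\begin{theorem}
Let $W$ be a product of abelian varieties and $K3$ surfaces over $\Fq$. For a set of
primes $l$ of positive density, numerical and $l$-homological equivalence agree on
every power of $W$.
\end{theorem}

\begin{proof}
Let $X_1,\dots,X_r$ be the motives $h^1$ of the abelian factors and $h^2$ of the
$K3$ factors. The category they generate contains the motives of the powers of $W$.
Each satisfies $X_i^\vee\simeq X_i(m_i)$, by a polarization or by Poincar\'e duality.
For $l\neq p$, Frobenius is semisimple on $\omega(X_i)$ (Tate 1966; Deligne 1981),
and the Tate conjecture holds for $X_i^{\otimes2}(m_i)$ (Tate 1966; Ito, Ito, and
Koshikawa 2018). By Lemma~\ref{full}, so does the full Tate conjecture. Now apply
Lemma~\ref{primes} to the composite of the fields $F(X_i)$, and then
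Corollary~\ref{cat}.
\end{proof}

\subsection*{Motives of rank one}

It remains to justify the last sentence of Aside~\ref{scope}. The passage to duals in
M~1.3 rests on the hard Lefschetz theorem, which provides an algebraic map in one
direction only. We show that the other direction cannot be avoided. Fix $l\neq p$,
and work with homological motives, with the signs in the commutativity constraint
chosen so that $\omega$ commutes with exterior powers. The reduction to determinants
below follows Ancona 2017, \S2.

Let $X$ have weight $0$ and rank $1$, with $\pi_X=-1$, and suppose that the Tate
conjecture holds for $X^{\otimes2}$. Then $S=\mu_2$ is generated by $\pi_X$, and $X$
satisfies the hypotheses of M~0.1(b) and M~4.3. Either conclusion gives a nonzero
morphism $X^{\otimes2}\to\one$.

\begin{proposition}\label{lef}
If every such $X$ admits a nonzero morphism $X^{\otimes2}\to\one$, then the standard
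conjecture of Lefschetz type holds for every variety over $\Fq$.
\end{proposition}

\begin{proof}
Let $W$ have dimension $d$, and let $i\leq d$. The motives $A=h^i(W)$ and
$B=h^{2d-i}(W)(d-i)$ exist (Katz and Messing 1974), and the Lefschetz morphism
$u\colon A\to B$ is bijective on cohomology (Deligne 1980). We have to invert $u$,
and we may suppose that the common rank $r$ is positive.

The motive $L=(\bigwedge^rA)^\vee\otimes\bigwedge^rB$ has rank $1$, and its
cohomology is spanned by the class of $\delta=\bigwedge^ru\in\gamma(L)$. Write
$h(\operatorname{Spec}\mathbb F_{q^2})=\one\oplus\varepsilon$. Then
$X=L\otimes\varepsilon$ has $\pi_X=-1$ and $X^{\otimes2}\simeq L^{\otimes2}$, so there
is a nonzero $w\colon L^{\otimes2}\to\one$. The morphism
$w\circ(\delta\otimes\id)\colon L\to\one$ is nonzero, and corresponds to a nonzero
morphism $\bigwedge^rB\to\bigwedge^rA$. Use it as the middle arrow in
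\[
B\longrightarrow
\Bigl(\bigwedge\nolimits^{r-1}A\Bigr)^{\!\vee}\otimes\bigwedge\nolimits^rB
\longrightarrow
\Bigl(\bigwedge\nolimits^{r-1}A\Bigr)^{\!\vee}\otimes\bigwedge\nolimits^rA
\longrightarrow A,
\]
where the first arrow comes from $\bigwedge^{r-1}u$ and exterior multiplication, and
the last is contraction. All three are bijective on cohomology. As in the proof of
\ref{tate}(c), the Cayley--Hamilton theorem now shows that $u$ is invertible.
\end{proof}

The proposition applies directly to M~4.3, which concerns homological motives. For
M~0.1(b), which concerns Chow motives, the same proof gives the conjecture for every
variety over $\Fq$ that has a Chow--K\"unneth decomposition.

\section*{References}
\addcontentsline{toc}{section}{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

\textsc{Ancona, G.} 2017. Conservativity of realizations on motives of abelian type
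over finite fields. arXiv:1702.04248.

\textsc{Clozel, L.} 1999. Equivalence num\'erique et \'equivalence cohomologique pour
les vari\'et\'es ab\'eliennes sur les corps finis. \emph{Ann. of Math. (2)}
150:151--163.

\textsc{Deligne, P.} 1974. La conjecture de Weil. I. \emph{Publ. Math. IH\'ES}
43:273--307.

\textsc{Deligne, P.} 1980. La conjecture de Weil. II. \emph{Publ. Math. IH\'ES}
52:137--252.

\textsc{Deligne, P.} 1981. Rel\`evement des surfaces $K3$ en caract\'eristique nulle,
pp.~58--79. \emph{In} Surfaces alg\'ebriques, Lecture Notes in Mathematics 868.
Springer.

\textsc{Deligne, P.} 2009. Equivalence num\'erique, \'equivalence cohomologique, et
th\'eorie de Lefschetz des vari\'et\'es ab\'eliennes sur les corps finis (written by
L.~Clozel). \emph{Pure Appl. Math. Q.} 5:495--506.

\textsc{Ito, K., Ito, T., and Koshikawa, T.} 2018. CM liftings of $K3$ surfaces over
finite fields and their applications to the Tate conjecture. arXiv:1809.09604.

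\textsc{Katz, N. and Messing, W.} 1974. Some consequences of the Riemann hypothesis
for varieties over finite fields. \emph{Invent. Math.} 23:73--77.

\textsc{Lieberman, D.} 1968. Numerical and homological equivalence of algebraic
cycles on Hodge manifolds. \emph{Amer. J. Math.} 90:366--374.

\textsc{Milne, J. S.} 1999. Lefschetz classes on abelian varieties. \emph{Duke Math.
J.} 96:639--675.

\textsc{Milne, J. S.} 2019. On the Tate and standard conjectures over finite fields
(version 1). arXiv:1907.04143.

\textsc{Milne, J. S.} 2026. On the Hodge, Tate, and standard conjectures for abelian
varieties. arXiv:2612.32557.

\textsc{OpenAI} 2026. The rational Hodge conjecture for CM abelian varieties.
Preprint, github.com/openai/math.

\textsc{Scholl, A. J.} 1994. Classical motives, pp.~163--187. \emph{In} Motives
(Seattle, WA, 1991), Proc. Sympos. Pure Math. 55. Amer. Math. Soc.

\textsc{Tate, J.} 1966. Endomorphisms of abelian varieties over finite fields.
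\emph{Invent. Math.} 2:134--144.

\textsc{Tate, J.} 1994. Conjectures on algebraic cycles in $l$-adic cohomology,
pp.~71--83. \emph{In} Motives (Seattle, WA, 1991), Proc. Sympos. Pure Math. 55. Amer.
Math. Soc.

\endgroup
\end{document}
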